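# A short proof of the Robert–Vargas theorem on skewed multifractal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Vargas constructed two families of homogeneous, isotropic, multifractal vector fields with asymmetric increments. We give a short, complete proof of their convergence, scaling and skewness, under weaker hypotheses. One conditional expectation replaces the Wick expansions of the original proof. The nonvanishing of the scaling constants, previously known in the second family only outside an exceptional set of parameters, is proved for all admissible parameters.

## 1. The theorem

### 1.1 The fields

Let $W_0,W_1$ be independent white noises on $\mathbb R^d$, viewed as random distributions. Let $B_r$ be the centred ball of radius $r$ and $\omega$ the area of the unit sphere. Fix a smooth radial $\varphi:\mathbb R^d\to[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Fix also a smooth radial probability density $\theta$ supported in $B_1$. For $0<\epsilon\le1$ put $\theta_\epsilon=\epsilon^{-d}\theta(\cdot/\epsilon)$, $|\cdot|_\epsilon=\theta_\epsilon*|\cdot|$, and
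$$k(x)=|x|^{-d/2}1_{B_1}(x),\qquad k_\epsilon=\theta_\epsilon*k,\qquad X_i=k_\epsilon*W_i,\qquad \sigma^2=\operatorname{Var}X_i(0),$$
$$K(x)=x|x|^{\alpha-d-1},\qquad F=F_0=\varphi K,\qquad F_\epsilon(x)=\varphi(x)\,x\,|x|_\epsilon^{\alpha-d-1}.$$
Write $\mathcal E(Y)=e^{Y-\operatorname{Var}(Y)/2}$. The letter $Z$ denotes a standard normal variable independent of everything else.

Fix $\gamma>0$ and set $\beta=\omega\gamma^2$. The approximating fields are $U_\epsilon(x)=N_\epsilon(F_\epsilon(x-\cdot))$, with two choices of $N_\epsilon$.

**Model I.** Here $d/2<\alpha<\min(d,d/2+1)$, $\kappa\in\mathbb R$, $a=\kappa\epsilon^{(d-\beta)/2}$, and
$$N_\epsilon(f)=\big\langle W_0,\ f\,e^{aX_0+\gamma X_1-(a^2+\gamma^2)\sigma^2}\big\rangle .$$

**Model II.** Here $0<\alpha<1$ and
$$N_\epsilon(f)=\frac{\langle W_0,\ f\,\mathcal E(\gamma X_0)\rangle}{\gamma k_\epsilon(0)} .$$

These are the fields of [RV, §§3–4]. That paper allows a correlation length $R$. A dilation reduces it to $R=1$, up to a factor $R^{d/2}$ in Model II.

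The fields $U_\epsilon$ are homogeneous and isotropic by construction, and so is any limit $U$. It therefore suffices to study the first component. For a unit vector $v$ put
$$\Delta_\lambda=U^1(x+\lambda v)-U^1(x),\qquad g(u)=K^1(u+v/2)-K^1(u-v/2).$$
The scaling constants are expressed through
$$\Lambda_\beta(h_1,\dots,h_n)=\int\prod_i h_i(u_i)\prod_{i<j}|u_i-u_j|^{-\beta}\,du,\qquad \Lambda^n_\beta(h)=\Lambda_\beta(h,\dots,h).$$
The number $\phi$ below is defined in (2), and $M^\gamma$ is the multiplicative chaos constructed in Lemma 2.

### 1.2 Statement

**Theorem A (Model I).** Put
$$s_l=d/2+(l-1)\beta,\qquad \zeta_{2l}=2l(\alpha-s_l)=l(2\alpha-d)-2\beta l(l-1).$$
Call an integer $l\ge1$ *admissible* if $s_l<\alpha$ and $2l\beta<d$. Assume that $2$ is admissible.

1. The finite-dimensional laws of $U_\epsilon$ converge to those of a field $U$. With $f=\sum_i\xi_i\cdot F(x_i-\cdot)$,
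$$\sum_i\xi_i\cdot U(x_i)\overset{\rm law}=c\,M^\gamma(f)+M^{2\gamma}(f^2)^{1/2}Z,\tag{1}$$
where $c$ is a positive multiple of $\kappa$.

2. Let $l$ be admissible. The moments of (1) up to order $2l$ exist and are given by (11) and (8). Uniformly in $\epsilon$, $x$ and $|h|\le1$,
$$\mathbb E|U_\epsilon(x)|^{2l}\le C,\qquad \mathbb E|U_\epsilon(x+h)-U_\epsilon(x)|^{2l}\le C|h|^{\zeta_{2l}}.$$
As $\lambda\downarrow0$,
$$\lambda^{-\zeta_{2l}}\,\mathbb E\Delta_\lambda^{2l}\to(2l-1)!!\,J_l,\qquad J_l=e^{2l(l-1)\gamma^2\phi}\Lambda^l_{4\beta}(g^2)\in(0,\infty).$$

3. If $l\ge1$, $l\beta<\alpha-d/2$ and $1+2l\beta<\alpha$, then
$$\lambda^{-\zeta_{2l}-1}\,\mathbb E\Delta_\lambda^{2l+1}\to(2l+1)!!\,c\,b_l\,J_l\,v^1,$$
where $b_l>0$ does not depend on $v$ or $\kappa$.

**Theorem B (Model II).** Let $n\ge2$ be an integer with $(n-1)\beta<\min(2\alpha,d)$.

1. For each $x$, $U_\epsilon(x)\to U(x)=M^\gamma(F(x-\cdot))$ in $L^n$. For every $s>(n-1)\beta/2$, uniformly in $\epsilon$, $x$ and $|h|\le1$,
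$$\mathbb E|U_\epsilon(x+h)-U_\epsilon(x)|^n\le C|h|^{n(\alpha-s)}.$$

2. For $1\le q\le n$, as $\lambda\downarrow0$,
$$\lambda^{-q\alpha+\binom q2\beta}\,\mathbb E\Delta_\lambda^q\to C_q(v)=e^{\binom q2\gamma^2\phi}\Lambda_\beta^q(g).$$

3. $C_q(v)>0$ for every even $q\le n$. If $n\ge3$ and $v=(1,0,\dots,0)$, then $C_3(v)>0$.

Thus small longitudinal increments are skewed under A(3) with $\kappa\neq0$, and under Theorem B with $n\ge3$. In Model II with $d=3$ and $\alpha=1/3+\beta$, the field $-U$ satisfies the small-scale $4/5$ law with positive dissipation for every $0<\beta<2/3$.

**Corollary.** In both models, for small $\gamma$, $U_\epsilon\to U$ in law for locally uniform convergence, and $U$ has a locally Hölder version.

*Proof.* Fix $l$ with $l(2\alpha-d)>d$, or $n$ with $n\alpha>d$. For small $\gamma$, the increment bounds hold with an exponent greater than $d$. Such a bound, together with tightness at one point, gives tightness and locally Hölder limits by Kolmogorov's criterion [Kal, Cor. 16.9]. ∎

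### 1.3 Previous work and what is new

The only earlier proof I know is the original one [RV, Props. 3.2, 3.5–3.7, 4.3, Cor. 3.8 and Appendix]. Later papers treat different fields. Among them, [PGC] studies skewness perturbatively and numerically, and [CGRV] obtains it under a numerically checked sign assumption.

Theorems A and B contain those results of [RV]:

- In Model I, [RV] assumes $2\beta<\alpha-d/2$ for convergence. For moments it assumes $l\beta<\alpha-d/2$ when $l$ is even and $(l+1)\beta<\alpha-d/2$ when $l$ is odd. Since $\alpha<d$, these conditions imply admissibility. The extra condition $1+2l\beta<\alpha$ for odd moments is the same.
- In Model II, [RV] takes $n=2l$. It assumes $\beta<\alpha$ if $l=1$ and $(4l-3)\beta<\min(2\alpha,d)$ if $l>1$. It proves that the constants in B(3) are nonzero for small $\gamma$ and outside a countable set.

The proof is simpler in three ways.

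1. **Correlated noise.** [RV] expands moments by Gaussian integration by parts and estimates each contraction. Here one decoupling inequality, Lemma 4, gives convergence and tightness in both models.
2. **Scaling.** [RV] combines even and odd versions of an inequality of Kahane, two weighted kernel estimates, and a case analysis of exponents. Here one $L^p$ bound and the triangle and Hölder inequalities control all error terms.
3. **Nonvanishing.** [RV] uses analyticity in $\beta$ and computes the first nonzero derivatives at $0$. Here the even case follows from Hölder's inequality, and the cubic case from subadditivity of $\arctan$.

Several ingredients have precedents. Multiplicative chaos is due to Kahane [Kah]. Its construction by moments and the form of (1) follow [RV]. Lemma 1 is a case of Beckner's multilinear inequality [Be]; see also [SWY]. The Gaussian rotation in Lemma 4 also underlies the Hölder inequality for Wick products in [DLS]. All four lemmas are proved below.

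Apart from Kolmogorov's criterion and elementary analysis, we use only the classical Hardy–Littlewood–Sobolev inequality [St, Ch. V, Thm. 1]. With the notation
$$[f]_s=\|f\|_{L^{d/(d-s)}(\mathbb R^d)}\qquad(0\le s<d),$$
it states that
$$\big\||\cdot|^{-\mu}*f\big\|_{L^{d/(\mu-s)}}\le C[f]_s\qquad(0<s<\mu<d).\tag{HLS}$$

We write $\|\cdot\|_n$ for the norm of $L^n(\mathbb P)$. Constants in $\lesssim$ may depend on fixed parameters and on a bound for the diameters of supports, but not on $\epsilon,\lambda,v$. In particular, $[f]_s\lesssim[f]_{s'}$ if $s\le s'$ and $f$ has bounded support.

## 2. Tools

### 2.1 The kernels

Let $\rho=k*k$. Rotation and scaling give
$$\rho(x)=\int_{|u|,\,|u-v|\le1/|x|}|u|^{-d/2}|u-v|^{-d/2}\,du .$$
So $\rho$ is radial, nonincreasing, continuous off $0$, and zero outside $B_2$. The integrand differs from $|u|^{-d}1_{|u|\ge1}$ by an integrable function. For $|x|<1$, the domain lies between the balls of radii $1/|x|-1$ and $1/|x|$. Hence, for some constant $\phi$,
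$$\rho(x)=\omega\log(1/|x|)+\phi+o(1)\qquad(x\to0).\tag{2}$$
From $\sigma^2=\int(\theta*\theta)(u)\rho(\epsilon u)\,du$ and the definition of $k_\epsilon$, we obtain constants $c_1$ and $c_0>0$ with
$$\sigma^2=\omega\log(1/\epsilon)+c_1+o(1),\qquad k_\epsilon(0)=c_0\epsilon^{-d/2}.\tag{3}$$
Moreover,
$$\theta_\epsilon*\rho\le\rho+C.\tag{4}$$
It suffices to check this for $L=\log^+(1/|\cdot|)$. If $|x|\ge2\epsilon$, then $L(x-y)\le L(x)+\log2$ for $|y|\le\epsilon$. If $|x|<2\epsilon$, use $\theta_\epsilon*L\le\log(1/\epsilon)+\|\theta\|_{L^\infty}\|L\|_{L^1}$.

The function $|\cdot|_\epsilon$ is even, convex and $1$-Lipschitz. So $|x|_\epsilon\ge|0|_\epsilon\gtrsim\epsilon$, and $|x|_\epsilon\ge|x|$ by Jensen's inequality. For $\alpha\le p<d+1$ it follows that
$$|F_\epsilon(x)|+|x||\nabla F_\epsilon(x)|\lesssim|x|\,|x|_\epsilon^{\alpha-d-1}1_{B_2}(x)\lesssim\epsilon^{\alpha-p}|x|^{p-d}1_{B_2}(x).\tag{5}$$
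We take $p=\alpha$ unless stated otherwise, and then $\epsilon=0$ is allowed. By dominated convergence, $[F_\epsilon-F]_s\to0$ for $s<\alpha$.

For $0<\lambda\le1$ put
$$f_{\lambda,\epsilon}(y)=F^1_\epsilon(y+\lambda v/2)-F^1_\epsilon(y-\lambda v/2),\qquad f_\lambda=f_{\lambda,0}.$$
These functions are supported in $B_3$. Since $F_\epsilon$ is odd, $N_\epsilon(f_{\lambda,\epsilon})=U^1_\epsilon(\lambda v/2)-U^1_\epsilon(-\lambda v/2)$. As $\lambda\to0$, we have $\lambda^{d-\alpha}f_\lambda(\lambda u)\to g(u)$ almost everywhere.

Apply (5) directly for $|u|\le1$, and through the mean value theorem for $|u|>1$. This gives
$$|f_{\lambda,\epsilon}(\lambda u)|\lesssim\epsilon^{\alpha-p}\lambda^{p-d}G_p(u),\qquad G_p(u)=\frac{|u+v/2|^{p-d}+|u-v/2|^{p-d}}{1+|u|}.\tag{6}$$
Checking integrability at $\pm v/2$ and at infinity, we get
$$[G_p]_s<\infty,\qquad [f_{\lambda,\epsilon}]_s\lesssim\epsilon^{\alpha-p}\lambda^{p-s}\qquad(p-1<s<p).\tag{7}$$

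### 2.2 Multiplicative chaos

**Lemma 1.** If $n\ge2$ and $n\beta<2d$, then $\Lambda_\beta^n(|f|)\le C[f]_{(n-1)\beta/2}^n$.

*Proof.* The product $\prod_{i<j}|u_i-u_j|^{-\beta}$ is the geometric mean of the $n$ numbers $\prod_{j\ne i}|u_i-u_j|^{-n\beta/2}$. Bounding it by their arithmetic mean gives
$$\Lambda^n_\beta(|f|)\le\int|f|\,\big(|\cdot|^{-n\beta/2}*|f|\big)^{n-1}.$$
Let $s=(n-1)\beta/2$. By (HLS), the convolution has norm at most $C[f]_s$ in $L^{2d/\beta}=L^{(n-1)d/s}$. Apply Hölder's inequality. ∎

Put $M_\epsilon^\gamma(f)=\int f\,\mathcal E(\gamma X)$, where $X=X_1$ in Model I and $X=X_0$ in Model II. Call $f$ *$(\gamma,n)$-regular* if $n\ge2$, $n\beta<2d$, $f$ has bounded support, and $[f]_{(n-1)\beta/2}<\infty$. Replacing $\gamma$ by $2\gamma$ replaces $\beta$ by $4\beta$.

**Lemma 2.** If $f$ is $(\gamma,n)$-regular, then $M^\gamma_\epsilon(f)$ converges in $L^n$ to a limit $M^\gamma(f)=M_0^\gamma(f)$, and
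$$\|M_\epsilon^\gamma(f)\|_n\lesssim[f]_{(n-1)\beta/2}\qquad(0\le\epsilon\le1).$$
This bound is trivially true for $n=1$ as well. If $f_i$ is $(\gamma_i,n_i)$-regular and $\sum1/n_i\le1$, then
$$\mathbb E\prod_iM^{\gamma_i}(f_i)=\int\prod_if_i(y_i)\prod_{i<j}e^{\gamma_i\gamma_j\rho(y_i-y_j)}\,dy,\tag{8}$$
and the integral converges absolutely.

*Proof.* By linearity, assume all functions are nonnegative. The expectation $\mathbb E\prod M_{\epsilon_i}^{\gamma_i}(f_i)$ equals the integral in (8) with $\rho$ replaced by $\theta_{\epsilon_i}*\theta_{\epsilon_j}*\rho$. By (4), it is at most a constant times the integral in (8). If that integral is finite, the expectation converges to it as all $\epsilon_i\to0$, by dominated convergence.

For $n$ copies of $(\gamma,f)$, the integral is $\lesssim[f]_{(n-1)\beta/2}^n$ by (2) and Lemma 1. This gives the bound. Now apply
$$|x-y|^n\le(x-y)(x^{n-1}-y^{n-1})\qquad(x,y\ge0)$$
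to $x=M_\epsilon^\gamma(f)$ and $y=M_{\epsilon'}^\gamma(f)$. The four monomials on the right have the same limiting expectation, so the family is Cauchy in $L^n$.

Finally, $\mathbb E\prod M_\epsilon^{\gamma_i}(f_i)$ tends to the left side of (8) by Hölder's inequality. Fatou's lemma shows that the integral in (8) is finite, and the first paragraph gives equality. ∎

**Lemma 3 (scaling).** Let $n\ge1$ and $n\beta<2d$. Let $h_{1,\lambda},\dots,h_{n,\lambda}$ be supported in $B_3$. Suppose that $\lambda^{d-p}h_{i,\lambda}(\lambda u)\to h_i(u)$ almost everywhere, dominated by a function $G$ with $[G]_{(n-1)\beta/2}<\infty$. Then the integral (8) with $f_i=h_{i,\lambda}$ and all $\gamma_i=\gamma$ equals
$$\lambda^{np-\binom n2\beta}\Big(e^{\binom n2\gamma^2\phi}\Lambda_\beta(h_1,\dots,h_n)+o(1)\Big).$$

*Proof.* Substitute $y_i=\lambda u_i$. By (2), $\lambda^\beta e^{\gamma^2\rho(\lambda u)}$ tends to $e^{\gamma^2\phi}|u|^{-\beta}$, and it is $\lesssim|u|^{-\beta}$ when $|\lambda u|\le6$. Lemma 1 justifies dominated convergence. ∎

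### 2.3 Decoupling

The difficulty in both models is that the integrand depends on $W_0$. We remove this dependence by adding an independent noise to the integrand and subtracting a multiple of it from the integrator.

Put $\delta_n(a)=\|\mathcal E(a\sigma Z)-1\|_n$. Then $\delta_n(a)\le2e^{(n-1)a^2\sigma^2/2}$, and $\delta_n(a)\to0$ as $a\sigma\to0$.

**Lemma 4.** For $f\in C_c^\infty$, $a\in\mathbb R$, $t>0$ and $n\ge2$,
$$\Big\|\langle W_0,f\mathcal E(aX_0)\rangle-\langle W_0,f\rangle-ak_\epsilon(0)\int f\mathcal E(aX_0)\Big\|_n\le\|Z\|_n\sqrt{1+t^{-2}}\;\delta_n\big(a\sqrt{1+t^2}\big)\,\|f\|_{L^2}.$$

*Proof.* Let $W'$ be a new independent white noise, $X'=k_\epsilon*W'$, and $\mathbb E'$ expectation over $W'$. The jointly Gaussian noises
$$S=W_0+tW',\qquad T=W_0-t^{-1}W'$$
are uncorrelated, hence independent. Put $m=\mathcal E(a\,k_\epsilon*S)=\mathcal E(aX_0)\mathcal E(atX')$.

We have $\mathbb E'm=\mathcal E(aX_0)$ and, for $h\in C_c^\infty$,
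$$\mathbb E'\langle W',h\,\mathcal E(atX')\rangle=at\,k_\epsilon(0)\int h .$$
To see the latter, mollify the first $W'$, use $\mathbb E[Y_1\mathcal E(Y_2)]=\mathbb E[Y_1Y_2]$ for a centred Gaussian pair, and remove the mollifier. Pairings commute with these expectations and limits. Indeed, white noise has all moments in a local Sobolev space of negative order, and the exponentials have all moments in every local Sobolev space.

Taking $h=f\mathcal E(aX_0)$, we see that the variable to be estimated is exactly
$$\mathbb E'\langle T,f(m-1)\rangle .$$
Given $S$, the pairing is a centred Gaussian of variance $(1+t^{-2})\int f^2(m-1)^2$. By Jensen's inequality, the required norm is at most
$$\|Z\|_n\sqrt{1+t^{-2}}\,\Big\|\int f^2(m-1)^2\Big\|_{n/2}^{1/2}.$$
By Minkowski's inequality, the last factor is at most $\|m(0)-1\|_n\|f\|_{L^2}$. ∎

## 3. Proof of Theorem A

### Convergence and uniform bounds

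Let $l$ be admissible. We have $[f^2]_{2(l-1)\beta}=[f]_{s_l}^2$ and $(l-\frac12)\beta<s_l$. Lemma 2 therefore gives
$$\|M_\epsilon^\gamma(|f|)\|_{2l}+\|M_\epsilon^{2\gamma}(f^2)\|_l^{1/2}\lesssim[f]_{s_l}.\tag{9}$$
Put $b=e^{\gamma X_1-\gamma^2\sigma^2}$. Then
$$b^2=\mathcal E(2\gamma X_1),\qquad ak_\epsilon(0)\,b=c_\epsilon\,\mathcal E(\gamma X_1),\qquad\text{where }c_\epsilon=ak_\epsilon(0)e^{-\gamma^2\sigma^2/2}.$$
By (3), $a\sigma\to0$ and $c_\epsilon\to c=\kappa c_0e^{-\gamma^2c_1/2}$.

Condition on $W_1$ and apply Lemma 4 to $fb$, with $t=1$. We obtain
$$e^{a^2\sigma^2/2}N_\epsilon(f)=\langle W_0,fb\rangle+c_\epsilon M_\epsilon^\gamma(f)+r_\epsilon(f),\tag{10}$$
where
$$\|r_\epsilon(f)\|_{2l}\lesssim\delta_{2l}(\sqrt2a)\,\|M_\epsilon^{2\gamma}(f^2)\|_l^{1/2}+\delta_{2l}(a)\,\|M_\epsilon^\gamma(|f|)\|_{2l}\le o(1)\,[f]_{s_l}.$$
The second term is Minkowski's bound for the cost of replacing $\mathcal E(aX_0)$ by $1$ in $c_\epsilon\int f\mathcal E(\gamma X_1)\mathcal E(aX_0)$.

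Given $W_1$, the variable $\langle W_0,fb\rangle$ is a centred Gaussian of variance $M_\epsilon^{2\gamma}(f^2)$. Hence (9) and (10) give $\|N_\epsilon(f)\|_{2l}\lesssim[f]_{s_l}$. Since $\alpha-1<s_l<\alpha$, the uniform bounds in A(2) follow from (5) and (7).

Now let $f$ be as in (1), and let $f^\epsilon=\sum\xi_i\cdot F_\epsilon(x_i-\cdot)$. Then $[f^\epsilon-f]_{s_2}\to0$, and so $[(f^\epsilon)^2-f^2]_{2\beta}\to0$. By Lemma 2,
$$M_\epsilon^\gamma(f^\epsilon)\to M^\gamma(f),\qquad M_\epsilon^{2\gamma}((f^\epsilon)^2)\to M^{2\gamma}(f^2)\qquad\text{in }L^2 .$$
Thus (10) shows that $N_\epsilon(f^\epsilon)$ converges in law to the right side of (1). The Cramér–Wold device proves A(1).

Write $A=M^\gamma(f)$ and $V=M^{2\gamma}(f^2)$. By (9), the variable (1) lies in $L^{2l}$. Averaging over $Z$ gives, for $n\le2l$,
$$\mathbb E(cA+\sqrt VZ)^n=\sum_{0\le m\le n/2}\frac{n!\,c^{n-2m}}{(n-2m)!\,2^m\,m!}\,\mathbb E[A^{n-2m}V^m].\tag{11}$$
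Each expectation on the right is an integral (8).

### Even moments

From now on $f=f_\lambda$, so that $\Delta_\lambda$ has the law of $cA+\sqrt VZ$. Apply Lemma 3 to $f_\lambda^2$, with parameter $2\gamma$, exponent $p=2\alpha-d$, and dominating function $CG_\alpha^2$. It gives
$$\mathbb EV^l\sim J_l\lambda^{\zeta_{2l}},\qquad\text{so that}\qquad\|V\|_l^{1/2}\asymp\lambda^{\alpha-s_l}.\tag{12}$$
Choose $s$ with $\max(\alpha-1,(l-\frac12)\beta)<s<s_l$. By Lemma 2 and (7),
$$\|A\|_{2l}\lesssim[f_\lambda]_s\lesssim\lambda^{\alpha-s}=o(\lambda^{\alpha-s_l}).$$
The triangle inequality gives $\|\Delta_\lambda\|_{2l}\sim\|Z\|_{2l}\|V\|_l^{1/2}$. This completes A(2).

### Odd moments

Under the hypotheses of A(3), $l+1$ is admissible, because $2(l+1)\beta\le4l\beta<2(\alpha-1)<d$. So (11) holds with $n=2l+1$.

Choose $s$ with $2l\beta<s<\alpha-1$. By (5), $[\nabla F]_s<\infty$. Here $d>\alpha>1$, so almost every line parallel to $v$ avoids the origin. Continuity of translations then gives
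$$\lambda^{-1}f_\lambda=\int_{-1/2}^{1/2}\partial_vF^1(\cdot+\tau\lambda v)\,d\tau\longrightarrow\partial_vF^1\quad\text{in the norm }[\cdot]_s.\tag{13}$$
Since $(3l-1)\beta/2<s$ and $3l\beta<2d$, Lemma 2 yields $\|A\|_{3l}\lesssim\lambda$. For $1\le i\le l$, Hölder's inequality and (12) give
$$|\mathbb E[A^{2i+1}V^{l-i}]|\le\|A\|_{3l}^{2i+1}\|V\|_l^{l-i}\lesssim\lambda^{\zeta_{2l}+1+2i(1-\alpha+s_l)}=o(\lambda^{\zeta_{2l}+1}).$$
Only the term $(2l+1)!!\,c\,\mathbb E[AV^l]$ of (11) remains.

Put $w=e^{2\gamma^2\rho}$. By (8), $\lambda^{-1}\mathbb E[AV^l]$ is the integral for $\mathbb EV^l$ with the extra factor
$$\Psi_\lambda(y)=\int\lambda^{-1}f_\lambda(z)\prod_{i=1}^lw(z-y_i)\,dz .$$
Since $2l\beta<s$, we have $w-1\in L^{ld/s}$. By Hölder's inequality, (13) and continuity of translations, $\Psi_\lambda$ is uniformly bounded and
$$\Psi_\lambda(\lambda u)\to I=\int w^l\,\partial_vF^1\qquad\text{for each }u.$$
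The dominated convergence that proved (12) now gives $\lambda^{-\zeta_{2l}-1}\mathbb E[AV^l]\to IJ_l$.

For $\tau>1$, the set $\{w^l>\tau\}$ is a centred ball of radius $r(\tau)>0$, and $r(\tau)\to0$ as $\tau\to\infty$. Since $\alpha>1$, the divergence theorem has no contribution from the origin and gives
$$\int_{B_r}\partial_vF^1=\frac\omega d\,\varphi(r)\,r^{\alpha-1}v^1,\qquad\int_{\mathbb R^d}\partial_vF^1=0 .$$
Writing $w^l=1+\int_1^\infty1_{\{w^l>\tau\}}d\tau$, we obtain $I=b_lv^1$, where
$$b_l=\frac\omega d\int_1^\infty\varphi(r(\tau))\,r(\tau)^{\alpha-1}d\tau>0 .$$
This proves A(3). ∎

## 4. Proof of Theorem B

### Convergence and scaling

Put $s_*=(n-1)\beta/2$, and note that the hypothesis implies $n\beta<2d$. It suffices to treat $s_*<s<\min(\alpha,d/2)$. Choose $t>0$ with $(1+t^2)s_*<s$. Apply Lemma 4 with $a=\gamma$ and divide by $\gamma k_\epsilon(0)$. Using (3) and $\|\langle W_0,f\rangle\|_n=\|Z\|_n\|f\|_{L^2}$, we get
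$$\|N_\epsilon(f)-M_\epsilon^\gamma(f)\|_n\lesssim\epsilon^{d/2-(1+t^2)s_*}\|f\|_{L^2}=o(\epsilon^{d/2-s})\,\|f\|_{L^2}.$$
Take $p=\alpha+d/2-s$ in (5) and (7). Since $d/2<p<d/2+1$,
$$\|F_\epsilon\|_{L^2}\lesssim\epsilon^{s-d/2},\qquad\|f_{\lambda,\epsilon}\|_{L^2}\lesssim\epsilon^{s-d/2}\lambda^{\alpha-s}.$$
The first bound gives $U_\epsilon(x)-M^\gamma_\epsilon(F_\epsilon(x-\cdot))\to0$ in $L^n$. Since $[F_\epsilon-F]_{s_*}\to0$, Lemma 2 gives the claimed limit. The second bound, together with $\|M_\epsilon^\gamma(f_{\lambda,\epsilon})\|_n\lesssim\lambda^{\alpha-s_*}$, gives the increment estimate. This proves B(1).

The increment $\Delta_\lambda$ has the law of $M^\gamma(f_\lambda)$. So B(2) is Lemma 3 with $p=\alpha$ and $G=CG_\alpha$.

### Positivity of the even constants

We have
$$|u|^{-\beta}=\int_0^\infty e^{-\tau|u|^2/2}\,\nu(d\tau),\qquad\nu(d\tau)=C\tau^{\beta/2-1}d\tau,\quad C>0,$$
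and $e^{-\tau|u|^2/2}=\mathbb Ee^{i\eta\cdot u}$ for $\eta\sim\mathcal N(0,\tau\,\mathrm{Id})$. Let $h\in L^1$ be real, with $\hat h(\xi)=\int e^{-i\xi\cdot u}h(u)\,du$. Whenever the left sides converge absolutely, Fubini's theorem gives
$$\Lambda_\beta^2(h)=\int\mathbb E|\hat h(\eta)|^2\,d\nu,\qquad\Lambda_\beta^3(h)=\int\mathbb E\big[\hat h(\xi_1)\hat h(\xi_2)\hat h(\xi_3)\big]\,d\nu^{\otimes3}.\tag{14}$$
Here $(\xi_1,\xi_2,\xi_3)=(\eta_3-\eta_1,\ \eta_1-\eta_2,\ \eta_2-\eta_3)$, with independent $\eta_i\sim\mathcal N(0,\tau_i\,\mathrm{Id})$. In particular, $\Lambda^2_\beta(h)>0$ unless $h=0$ almost everywhere. Note that $g\in L^1$ by (7), since $0<\alpha<1$.

Let $q\le n$ be even and write $M=M^\gamma$. Hölder's inequality gives
$$\mathbb E\big[M(f_\lambda)^2M(|f_\lambda|)^{q-2}\big]\le\big(\mathbb EM(f_\lambda)^q\big)^{2/q}\big(\mathbb EM(|f_\lambda|)^q\big)^{1-2/q}.$$
Applying Lemma 3 to all three expectations yields
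$$\Lambda_\beta(g,g,|g|,\dots,|g|)\le\Lambda_\beta^q(g)^{2/q}\,\Lambda_\beta^q(|g|)^{1-2/q}.$$
The left side is positive. Indeed, for almost every $u_3,\dots,u_q$, its inner integral over $u_1,u_2$ is $\Lambda_\beta^2(h)$ with $h=g\prod_{i\ge3}|\cdot-u_i|^{-\beta}$. This $h$ is nonzero, and it is integrable because $\beta<d$. Hence $\Lambda_\beta^q(g)>0$.

### Positivity of the cubic constant

Let $n\ge3$ and $v=(1,0,\dots,0)$. For $\lambda>0$ put
$$g_\lambda(u)=K^1(u+\lambda v/2)-K^1(u-\lambda v/2)=\lambda^{\alpha-d}g(u/\lambda).$$
By scaling, $\Lambda^3_\beta(g_\lambda)=\lambda^\zeta\Lambda_\beta^3(g)$ with $\zeta=3(\alpha-\beta)>0$. We can therefore find the sign by averaging over scales:
$$\Gamma(\zeta)\,\Lambda_\beta^3(g)=\int_0^\infty\Lambda_\beta^3(g_\lambda)\,e^{-\lambda}\frac{d\lambda}\lambda.\tag{15}$$

The function $K^1(u)$ is a positive multiple of $\int_0^\infty u^1e^{-\tau|u|^2/2}\tau^{(d-\alpha-1)/2}d\tau$. Transforming each Gaussian shows that its distributional Fourier transform is a positive multiple of $-i\xi^1|\xi|^{-\alpha-1}$. Thus
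$$\hat g_\lambda(\xi)=C\,\xi^1\sin(\lambda\xi^1/2)\,|\xi|^{-\alpha-1},\qquad C>0 .$$
Insert (14) into (15) and integrate in $\lambda$ first. The exchange with $\nu^{\otimes3}$ is justified by $\Lambda_\beta^3(|g_\lambda|)=C\lambda^\zeta$. The exchange with $\mathbb E$ is justified by $|\hat g_\lambda|\le\lambda^\alpha\|g\|_{L^1}$.

The numbers $a_i=\xi_i^1$ sum to zero and are almost surely nonzero. It therefore suffices to show, for such numbers, that
$$Q=a_1a_2a_3\int_0^\infty\prod_{i=1}^3\sin(\lambda a_i/2)\,e^{-\lambda}\frac{d\lambda}\lambda>0 .$$
Since $\sum a_i=0$, we have $\prod\sin(\lambda a_i/2)=-\frac14\sum\sin(\lambda a_i)$. Also $\int_0^\infty\sin(\lambda a)e^{-\lambda}d\lambda/\lambda=\arctan a$. Permuting the $a_i$ or changing all their signs leaves $Q$ unchanged, so we may assume $a_1,a_2>0$. Then
$$Q=\tfrac14\,a_1a_2(a_1+a_2)\big(\arctan a_1+\arctan a_2-\arctan(a_1+a_2)\big)>0,$$
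by strict subadditivity of $\arctan$ on $(0,\infty)$. This proves B(3). ∎
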